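\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dfl}{\mathsf{D}_{\mathsf{fl}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wh}{\widehat}
\newcommand{\add}{\operatorname{\mathsf{add}}}
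\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\silt}{\operatorname{\mathsf{silt}}}
\newcommand{\SMC}{\operatorname{\mathsf{SMC}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\colim}{colim}

\title[Silting objects and $t$-structures over noetherian rings]{The correspondence between silting objects and $t$-structures over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\C,\D)$ be an ST-pair inside an arbitrary triangulated category, with the usual Hom-finiteness weakened to finite generation over a commutative noetherian ring $R$. We prove that silting objects of $\C$ correspond bijectively to bounded $t$-structures on $\D$ whose heart has a projective generator. If $\C$ is Krull--Schmidt, they also correspond bijectively to simple-minded collections and to algebraic $t$-structures of the finite-length part of $\D$. Neither an enhancement nor completeness of $R$ is needed. The second correspondence holds for all ST-pairs over $R$ if and only if $R$ is a finite product of henselian local rings.
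\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Keller and Vossieck \cite{KV88} introduced silting objects in order to classify the bounded $t$-structures on the derived category of a Dynkin quiver. For a finite-dimensional algebra, Koenig and Yang \cite{KY14} proved that silting objects classify the algebraic $t$-structures, that is, the bounded $t$-structures with length heart. For non-positive dg algebras, such an \emph{ST-correspondence} is due to Keller and Nicol\'as \cite{KN} in the homologically smooth case, and to Su and Yang \cite{SY19} and Zhang \cite{Z23} in the proper case.

Adachi, Mizuno and Yang \cite{AMY19} unified these settings by the notion of an ST-pair. Using Koszul duality and \cite{KN13}, Fushimi \cite[Theorem 1]{F23} proved the ST-correspondence for ST-pairs inside \emph{algebraic} triangulated categories over an \emph{artinian} ring. Each of the two hypotheses has since been relaxed. Fushimi \cite[Theorem 1]{F26} treated non-positive dg algebras with degreewise finitely generated cohomology over a \emph{complete local} noetherian (dg) ring. Hu and Liu \cite[Theorem 1.2]{HL26} avoided enhancements, but they work over a field, inside a compactly generated category that satisfies a strong generation condition.

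In this paper the triangulated category is arbitrary, and the base is any commutative noetherian ring $R$. We call the resulting pairs \emph{noetherian ST-pairs} (Definition \ref{dfn:ST}). The basic example is $(\Kb(\proj\Lambda),\Db(\fmod\Lambda))$ for a module-finite $R$-algebra $\Lambda$. Our first theorem has no further hypothesis.

\begin{main}[Theorem \ref{thm:proj}]\label{main:1}
For every noetherian ST-pair $(\C,\D)$, there are bijections between
\begin{itemize}
\item[(1)] equivalence classes of silting objects of $\C$,
\item[(2)] bounded co-$t$-structures on $\C$,
\item[(3)] bounded $t$-structures on $\D$ whose heart has a projective generator.
\end{itemize}
\end{main}

Simple-minded collections live in the subcategory $\Dfl\subseteq\D$ of objects whose total cohomology has finite length. Our main result is the following.

\begin{main}[Theorem \ref{thm:KS}]\label{main:2}
Let $(\C,\D)$ be a noetherian ST-pair such that $\C$ is Krull--Schmidt. Then the sets (1)--(3) are also in bijection with
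\begin{itemize}
\item[(4)] isomorphism classes of simple-minded collections of $\Dfl$,
\item[(5)] algebraic $t$-structures on $\Dfl$.
\end{itemize}
\end{main}

If $R$ is artinian, then $\C$ is Krull--Schmidt and $\Dfl=\D$. So the ST-correspondence holds for every ST-pair in the sense of \cite{AMY19,F23}. Theorem \ref{main:2} also contains the bijections of \cite{F26,HL26} mentioned above, and it applies to ring spectra. Over non-complete rings it goes beyond these results even for ordinary algebras, and it leads to the exact class of base rings over which the correspondence always holds.

\begin{main}[Theorem \ref{thm:hensel}]\label{main:3}
The map from (1) to (5) is bijective for all noetherian ST-pairs over $R$ if and only if $R$ is a finite product of henselian local rings.
\end{main}

In Theorem \ref{main:2} it is not enough to assume that a silting object has a semiperfect endomorphism ring (Example \ref{eg:semiperfect}). Nor can finite generation over $R$ be replaced by finite length over that endomorphism ring (Example \ref{eg:infinite}).

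The proof of Theorem \ref{main:2} has two steps. In place of the Koszul dual dg algebra, we use a category $\wh\C$ of homological functors on $\Dfl$. It behaves like a completion of $\C$, and every algebraic $t$-structure gives a presilting object of it. We then prove an algebraization result: every presilting object of $\wh\C$ is a direct summand of an object of $\C$. Without an enhancement there are no evident equations to which Hensel's lemma could be applied. Instead we apply Nakayama's lemma along the diagonal of $\wh R\otimes_R\wh R$.

\medskip
\noindent{\bf Organization.}

Section \ref{sec:pre} introduces noetherian ST-pairs and recalls some commutative algebra. Section \ref{sec:ST} contains the proofs of the three theorems and the counterexamples.

\medskip
\noindent{\bf Conventions and notation.}

We fix a commutative noetherian ring $R$ and an idempotent complete $R$-linear triangulated category $\T$ with shift $\Sigma$. Subcategories are full. Length is measured over $R$ unless stated otherwise. We write $(-)^\vee$ for the Matlis dual with respect to the minimal injective cogenerator of $R$, and $\kappa(\fp)$ for the residue field at a prime $\fp$. For subcategories $\mathcal X,\mathcal Y$ of $\T$, the subcategory $\mathcal X*\mathcal Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

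\section{Preliminaries}\label{sec:pre}

\subsection{Silting objects and simple-minded collections}

An object $N$ is \emph{presilting} if $\Hom(N,\Sigma^{>0}N)=0$. It is a \emph{silting object} of a thick subcategory $\C$ if moreover $\thick N=\C$. Two silting objects $N,N'$ are \emph{equivalent} if $\add N=\add N'$, and $\silt(\C)$ denotes the set of equivalence classes. If $\C$ is Krull--Schmidt, this is the set of isomorphism classes of basic silting objects.

We put $h_N^p(X):=\Hom(N,\Sigma^pX)$. For a thick subcategory $\U\subseteq\T$, let
\[
\U_N^{\le n}:=\{X\in\U\mid h_N^{>n}(X)=0\},\quad
\U_N^{\ge n}:=\{X\in\U\mid h_N^{<n}(X)=0\},\quad
\U_N^0:=\U_N^{\le0}\cap\U_N^{\ge0}.
\]
A \emph{simple-minded collection} of $\U$ is a set $\{L_i\}$ of objects that generates $\U$ as a thick subcategory, such that each $\End(L_i)$ is a division ring, $\Hom(L_i,L_j)=0$ for $i\ne j$, and $\Hom(L_i,\Sigma^{<0}L_j)=0$ for all $i,j$. Their isomorphism classes form $\SMC(\U)$. A \emph{projective generator} of an abelian category is a projective object $P$ such that every object is a quotient of some $P^n$.

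\begin{prop}\label{prop:known}
Let $\C$ and $\U$ be thick subcategories of $\T$, and suppose that $\C$ has a silting object.
\begin{itemize}
\item[(1)] (\cite[Section 5]{MSSS13}, \cite[Proposition 2.20]{AI12}) Taking an additive generator of the co-heart is a bijection from the bounded co-$t$-structures on $\C$ to $\silt(\C)$.
\item[(2)] (\cite[Theorem 2.11]{AI12}) Two silting objects of $\C$ whose direct sum is presilting are equivalent.
\item[(3)] (\cite{Al09}, \cite[Section 2.1]{F23}) Taking the simple objects of the heart is a bijection from the algebraic $t$-structures on $\U$ to $\SMC(\U)$. Each simple-minded collection is a basis of $K_0(\U)$.
\end{itemize}
\end{prop}

A subcategory $\mathcal X\subseteq\T$ is \emph{covariantly finite} if every $Y\in\T$ has a \emph{left $\mathcal X$-approximation}, that is, a morphism $Y\to X$ with $X\in\mathcal X$ through which all morphisms from $Y$ to objects of $\mathcal X$ factor.

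\begin{lem}[{\cite[Theorem 1.3]{Ch09}}]\label{lem:chen}
If $\mathcal X$ and $\mathcal Y$ are covariantly finite additive subcategories of $\T$, then so is $\mathcal X*\mathcal Y$.
\end{lem}

\subsection{Noetherian ST-pairs}

\begin{dfn}\label{dfn:ST}
A pair $(\C,\D)$ of thick subcategories of $\T$ is a \emph{noetherian ST-pair} if $\C$ has a silting object $M$ such that
\begin{itemize}
\item[(ST1)] $\Hom(M,X)$ is a finitely generated $R$-module for every $X\in\T$,
\item[(ST2)] $(\T_M^{\le0},\T_M^{\ge0})$ is a $t$-structure on $\T$,
\item[(ST3)] $\T=\bigcup_n\T_M^{\le n}$ and $\D=\bigcup_n\T_M^{\ge n}$.
\end{itemize}
We write $\sigma_M^{\le n}$, $\sigma_M^{\ge n}$ and $H_M^n$ for the truncation and cohomology functors, and put
\[
\Dfl:=\{X\in\T\mid\textstyle\bigoplus_p h_M^p(X)\text{ has finite length}\}\subseteq\D .
\]
\end{dfn}

For artinian $R$ this is the notion of ST-pair in \cite{AMY19,F23}. The subcategory $\Dfl$ depends only on $\thick M=\C$.

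\begin{eg}\label{eg:pairs}
(1) Let $A$ be a non-positive dg $R$-algebra with each $H^p(A)$ finitely generated over $R$. Let $\T\subseteq\D(A)$ consist of the dg modules whose cohomology is degreewise finitely generated and bounded above, and let $\D\subseteq\T$ consist of those with bounded cohomology. Then $(\per A,\D)$ is a noetherian ST-pair, whose finite-length part we denote by $\Dfl(A)$. The same holds if $A$ is an algebra over a commutative non-positive dg ring with zeroth cohomology $R$.

(2) The same construction applies to a connective ring spectrum with finitely generated homotopy groups, with $R=\ZZ$. It also applies to a connective algebra over the $p$-complete sphere whose homotopy groups are finitely generated over $R=\ZZ_p$.
\end{eg}

We now fix $(\C,\D)$ and $M$ as in Definition \ref{dfn:ST}.

\begin{lem}\label{lem:basic}
Let $N\in\C$.
\begin{itemize}
\item[(1)] For every silting object $N'$ of $\C$ there is $a\ge0$ such that, for all $X\in\T$ and $q\in\ZZ$, the vanishing of $h_{N'}^p(X)$ for $|p-q|\le a$ implies $h_N^q(X)=0$.
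\item[(2)] Let $N$ be presilting, $X\in\T$ and $m\ge0$. There is a triangle $U\to X\to V\to\Sigma U$ with $U\in\add N*\dots*\add\Sigma^mN$, such that $h_N^p(V)=0$ for $-m\le p\le0$ and $h_N^p(V)\simeq h_N^p(X)$ for $p>0$.
\item[(3)] $\Hom_\T(X,Y)$ is finitely generated if $X\in\C$ or $Y\in\D$.
\end{itemize}
\end{lem}
\begin{proof}
The objects $N$ satisfying (1) form a thick subcategory containing $N'$. The case $X\in\C$ of (3) follows in the same way from (ST1).

For (2), start with $V_0=X$. For $0\le i\le m$, let $V_{i+1}$ be the cone of a morphism $\Sigma^iN^{r_i}\to V_i$ whose components generate the $R$-module $\Hom(\Sigma^iN,V_i)$. Since $N$ is presilting, this step kills $h_N^{-i}$ and does not change $h_N^{>-i}$. Put $V=V_{m+1}$.

Finally, let $Y\in\D$. Applying (2) to a shift of $M$, we get $U\in\C$ and $V\in\T_M^{\le-k}$ with $k$ as large as we like. For large $k$ we have $\Hom(X,Y)\simeq\Hom(U,Y)$.
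\end{proof}

In the Hom-finite case, the next proposition is contained in \cite[Sections 4 and 5]{AMY19}.

\begin{prop}\label{prop:tstr}
Every silting object $N$ of $\C$ satisfies (ST1)--(ST3). The heart $\T_N^0$ has the projective generator $\sigma_N^{\ge0}N$, and $\Hom(N,-)\colon\T_N^0\to\fmod\End(N)$ is an equivalence. The $t$-structure restricts to a bounded one on $\D$ and to an algebraic one on $\Dfl$.
\end{prop}
\begin{proof}
(ST1) and (ST3) follow from Lemma \ref{lem:basic}. Choose $a$ as in Lemma \ref{lem:basic}(1) for both pairs $(N,M)$ and $(M,N)$. For $X\in\T$, take the triangle of Lemma \ref{lem:basic}(2) with $m=4a$. Then $h_M^p(V)=0$ for $-3a\le p\le-a$. Hence
\[
V':=\sigma_M^{\le-a}V\in\T_M^{\le-3a-1}\subseteq\T_N^{\le-2a-1},\qquad
V'':=\sigma_M^{\ge1-a}V\in\T_N^{\ge1-2a}.
\]
For $-2a\le p\le0$, the outer terms of $h_N^p(V)\to h_N^p(V'')\to h_N^{p+1}(V')$ vanish. So $V''\in\T_N^{\ge1}$, and $X\in\T_N^{\le0}*\T_N^{\ge1}$. If $X\in\T_N^{\le0}$, then $V\in\T_N^{\le-4a-1}\subseteq\T_M^{\le-3a-1}$. Neither $U$ nor $V$ then has a nonzero morphism to $\T_N^{\ge1}\subseteq\T_M^{\ge1-a}$, and hence neither has $X$. This proves (ST2).

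On the heart, $\Hom(N,-)$ is exact, kills no nonzero object and has finitely generated values. It is represented by $\sigma_N^{\ge0}N$, whose endomorphism ring is $\End(N)$. This gives the projective generator and the equivalence. Both $\D$ and $\Dfl$ are closed under truncations, and $\Dfl\cap\T_N^0$ corresponds to the modules of finite length.
\end{proof}

\begin{lem}\label{lem:nakayama}
Let $N,N'\in\C$ satisfy $(\Dfl)_N^{\le0}\subseteq\T_{N'}^{\le0}$. Then $\T_N^{\le0}\subseteq\T_{N'}^{\le0}$. If moreover $N$ is presilting and $N'$ is silting, then $N$ is silting.
\end{lem}
\begin{proof}
Suppose that $X\in\T_N^{\le0}$ does not lie in $\T_{N'}^{\le0}$. Let $q>0$ be maximal with $W:=h_{N'}^q(X)\ne0$. Choose a maximal ideal $\fm=(x_1,\dots,x_d)$ with $W\ne\fm W$. Starting from $X$, take successively the cones of multiplication by $x_1,\dots,x_d$, and call the result $Y$. The long exact sequences show that $Y\in\T_N^{\le0}$, that $h_{N'}^q(Y)=W/\fm W$, and that each $h_M^p(Y)$ is killed by a power of $\fm$. Thus $\sigma_M^{\ge-k}Y\in\Dfl$. For $k\gg0$ this truncation does not change $h^{>0}_{N\oplus N'}$, which contradicts the hypothesis.

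For the second claim, let $X\in\C$. After a shift, we may assume $X\in\T_N^{\le0}$. In Lemma \ref{lem:basic}(2) we then have $V\in\T_N^{\le-m-1}\subseteq\T_{N'}^{\le-m-1}$. So $X\to V$ vanishes for $m\gg0$, and $X$ is a direct summand of $U\in\thick N$.
\end{proof}

Combining this with Proposition \ref{prop:known}(2), we obtain:

\begin{cor}\label{cor:inj}
Two silting objects of $\C$ that induce the same $t$-structure on $\Dfl$ are equivalent.
\end{cor}

\subsection{Notation and facts about modules}\label{subsec:modules}

Let $O$ be a commutative ring, not necessarily noetherian. An $O$-module is \emph{pseudo-coherent} if it has a resolution by finitely generated free modules. If two terms of a short exact sequence are pseudo-coherent, so is the third. A module is \emph{coherent} if it is finitely generated and its finitely generated submodules are finitely presented. Coherent modules are closed under kernels, cokernels and extensions. A filtered colimit of noetherian rings along flat maps is a coherent ring, and so are its localizations. See \cite[Chapter 2]{Gl89} for these facts.

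A \emph{tower} is an inverse system $A=(A_n)_{n\ge1}$ of $O$-modules. It is \emph{pro-zero} if for each $n$ some transition map $A_m\to A_n$ is zero. Pro-zero towers form a Serre subcategory, and a \emph{pro-isomorphism} is a morphism with pro-zero kernel and cokernel.

For $x\in O$, let $A^x$ be the tower obtained by multiplying each map $A_{n+1}\to A_n$ by $x$. We denote the kernel and cokernel of $(x^n)_n\colon A^x\to A$ by $A[x]$ and $A/x$. The functor $A\mapsto A^x$ is exact and preserves pro-zero towers. Hence $A\mapsto A[x]$ and $A\mapsto A/x$ preserve pro-isomorphisms, and the snake lemma applies to them modulo pro-zero towers.

\begin{dfn}[cf.\ \cite{GM92}]
For a module $W$ and $x_1,\dots,x_d\in O$, let $W^{(j)}$ be the tower $(W/(x_1^n,\dots,x_j^n)W)_n$. The sequence is \emph{proregular} on $W$ if $W^{(j-1)}[x_j]$ is pro-zero for $1\le j\le d$. Explicitly, for all $j$ and $n$ there is $m\ge n$ such that
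\[
x_j^mw\in(x_1^m,\dots,x_{j-1}^m)W\quad\Longrightarrow\quad x_j^{m-n}w\in(x_1^n,\dots,x_{j-1}^n)W .
\]
\end{dfn}

\begin{lem}\label{lem:proreg}
Let $\mathcal P$ be the class of modules on which $x_1,\dots,x_d$ is proregular.
\begin{itemize}
\item[(1)] $\mathcal P$ contains every direct sum of copies of a noetherian module. It is closed under extensions and localization.
\item[(2)] If for some $a\ge0$ each map $x_j^a\colon W\to W$ factors through a module in $\mathcal P$, then $W\in\mathcal P$.
\end{itemize}
\end{lem}
\begin{proof}
(1) If $W$ is noetherian, the $x_j$-power torsion of $W^{(j-1)}_n$ is killed by some $x_j^c$. Then $m=n+c$ works for $W$ and for all direct sums of copies of $W$. Localization is exact, so it preserves $\mathcal P$. Let $0\to W_1\to W\to W_2\to0$ be exact with $W_1,W_2\in\mathcal P$. By the snake lemma and induction on $j$, the sequence $0\to W_1^{(j)}\to W^{(j)}\to W_2^{(j)}\to0$ is exact modulo pro-zero towers and $W^{(j-1)}[x_j]$ is pro-zero.

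(2) Write $x_j^a=\beta\alpha$ with $\alpha\colon W\to W'$ and $W'\in\mathcal P$. Choose $m$ for the module $W'$ and the indices $j$ and $n+a$. If $x_j^mw\in(x_1^m,\dots,x_{j-1}^m)W$, then $x_j^{m-n-a}\alpha(w)\in(x_1^n,\dots,x_{j-1}^n)W'$. Now apply $\beta$.
\end{proof}

\section{ST-correspondence for noetherian ST-pairs}\label{sec:ST}

We keep the noetherian ST-pair $(\C,\D)$ and the silting object $M$. In Section \ref{subsec:proj} we prove Theorem \ref{main:1}. Sections \ref{subsec:compl} and \ref{subsec:alg} treat the completion and the algebraization result, and Section \ref{subsec:ST} deduces Theorems \ref{main:2} and \ref{main:3}.

\subsection{Hearts with a projective generator}\label{subsec:proj}

Together with Proposition \ref{prop:known}(1), the following gives Theorem \ref{main:1}.

\begin{thm}\label{thm:proj}
The map $N\mapsto(\D_N^{\le0},\D_N^{\ge0})$ is a bijection from $\silt(\C)$ to the set of bounded $t$-structures on $\D$ whose heart has a projective generator.
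\end{thm}

We fix a bounded $t$-structure $(\D^{\le0},\D^{\ge0})$ whose heart $\HH$ has a projective generator $P$. We will kill the higher extensions of $P$ one degree at a time, in the spirit of Rickard's construction \cite{Ri02}. Two lemmas are needed. The link between approximations by a heart and co-$t$-structures, which lies behind the second one, appears in \cite{CPP22}.

\begin{lem}\label{lem:bounds}
There is $a\ge0$ such that $\HH\subseteq\D_M^{\ge-a}\cap\D_M^{\le a}$ and $\T_M^0\subseteq\D^{\ge-a}\cap\D^{\le a}$.
\end{lem}
\begin{proof}
Choose $a$ with $P\in\D_M^{\le a}$ and $\sigma_M^{\ge0}M\in\D^{\le a}$. Let $0\ne Y\in\D_M^{\ge0}$ have its lowest $\HH$-cohomology in degree $q$. Then $\Hom(\Sigma^{-q}P,Y)\ne0$, so $q\ge-a$. Thus $\D_M^{\ge0}\subseteq\D^{\ge-a}$, and taking left orthogonals gives $\D^{\le0}\subseteq\D_M^{\le a}$. Now exchange the roles of the two $t$-structures.
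\end{proof}

\begin{lem}\label{lem:rep}
Let $X\in\T$, and suppose that $G:=\Hom(X,-)|_\HH$ is left exact. Then $G$ is representable by an object of $\HH$.
\end{lem}
\begin{proof}
We first show that $G$ is a quotient of a representable functor. By Lemmas \ref{lem:basic}(2) and \ref{lem:bounds} we may assume $X\in\C$. Then $\Hom(X,\Sigma^{n+1}\HH)=0$ for some $n\ge0$. Put $\mathcal Q:=\add P*\dots*\add\Sigma^nP\subseteq\D^{\le0}$. Projective resolutions show that $\HH\subseteq\mathcal Q*\Sigma^{n+1}\HH$, so every morphism from $X$ to $\HH$ factors through $\mathcal Q$. By Lemmas \ref{lem:basic}(3) and \ref{lem:chen}, there is a left $\mathcal Q$-approximation $X\to Q$. Let $W\in\HH$ be the zeroth cohomology of $Q$. The composite $w\colon X\to Q\to W$ generates $G$.

The left ideal $I=\{\varphi\in\End(W)\mid\varphi w=0\}$ has finitely many generators. Let $\iota\colon W_0\to W$ be the intersection of their kernels. By left exactness, $w=\iota w_0$ for some $w_0\in G(W_0)$, and $w_0$ again generates $G$. Suppose that $f\colon W_0\to Y$ satisfies $fw_0=0$. Then $w_0$ comes from $G(\Ker f)$, so $w_0=\rho w$ for some $\rho\colon W\to W_0$ with $f\rho=0$. Now $1-\iota\rho\in I$, so $\iota\rho\iota=\iota$ and $\rho\iota=1$. Hence $f=0$, and $w_0$ induces $\Hom(W_0,-)\simeq G$.
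\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
By Proposition \ref{prop:tstr} and Corollary \ref{cor:inj}, the map is well defined and injective. We construct a silting object for $\HH$ in three steps.

\emph{Step 1.} For $n\ge1$ we construct $X_n\in\D$ such that, for all $Y\in\HH$,
\[
\Hom(X_n,Y)\simeq\Hom(P,Y),\qquad \Hom(X_n,\Sigma^pY)=0\quad(p\le n,\ p\ne0).
\]
Take $X_1=P$. Given $X_n$, the functor $\Hom(X_n,\Sigma^{n+1}-)$ is left exact on $\HH$. By Lemma \ref{lem:rep} it is represented by some $w\colon X_n\to\Sigma^{n+1}W$. Let $X_{n+1}$ be the cocone of $w$. The map
\[
\Hom(W,\Sigma^iY)\longrightarrow\Hom(X_n,\Sigma^{n+1+i}Y)
\]
has zero source for $i<0$ and is bijective for $i=0$. It is injective for $i=1$. Indeed, if it kills the class of $0\to Y\to E\to W\to0$, then $w$ lifts to $\Sigma^{n+1}E$, and by representability $E\to W$ splits. The long exact sequence shows that $X_{n+1}$ has the required properties.

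\emph{Step 2.} We truncate $X:=X_{4a+2}$ to an object of $\C$. Let $Z$ range over $\T_M^0$. By Lemma \ref{lem:bounds}, $\Hom(X,\Sigma^pZ)=0$ for $a<p\le3a+2$. Lemma \ref{lem:basic}(2) gives a triangle
\[
U\to X\to\Sigma^{a+1}V\to\Sigma U,
\]
where $V\in\T_M^{\le0}$ and $U$ is an iterated extension of objects of $\add\Sigma^jM$ with $j\le a$. It follows that $\Hom(V,\Sigma^pZ)=0$ for $1\le p\le2a+1$. In particular $\Hom(V,-)$ is exact on $\T_M^0$, so $H_M^0(V)$ is projective. Hence there is a morphism $M'\to V$ with $M'\in\add M$ that induces an isomorphism on $H_M^0$. Its cone $V'$ satisfies $\Hom(V',\Sigma^pZ)=0$ for all $p\le2a+1$. Testing against the top cohomology of $V'$ gives $V'\in\T_M^{\le-2a-2}$.

Let $N$ be the cocone of $X\to\Sigma^{a+1}V'$. It is an extension of $\Sigma^{a+1}M'$ by $U$. So $N\in\C$, and $\Hom(N,\Sigma^pY)=0$ for $Y\in\HH$ and $p>2a+1$. For $p\le2a+1$ we have $\Hom(N,\Sigma^pY)\simeq\Hom(X,\Sigma^pY)$, because $\Sigma^{a+1}V'\in\T_M^{\le-3a-3}$ and $Y\in\T_M^{\ge-a}$.

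\emph{Step 3.} For $0\ne Y\in\HH$, we have shown that $h_N^p(Y)\ne0$ exactly when $p=0$. Therefore $(\D_N^{\le0},\D_N^{\ge0})=(\D^{\le0},\D^{\ge0})$. For $k\gg0$ we have
\[
\Hom(\sigma_M^{\ge-k}N,\D^{\ge1})=\Hom(N,\D^{\ge1})=0 .
\]
So $\sigma_M^{\ge-k}N\in\D^{\le0}$, and $h_N^{>0}(N)\simeq h_N^{>0}(\sigma_M^{\ge-k}N)=0$. Thus $N$ is presilting. It is silting by Lemma \ref{lem:nakayama}, applied with $N'=\Sigma^{-a}M$.
\end{proof}

\subsection{Completion by homological functors}\label{subsec:compl}

From here through the proof of Theorem \ref{thm:KS}, we assume that $\C$ is Krull--Schmidt. We take $M=\bigoplus_iM_i$ basic, with each $M_i$ indecomposable. Let $S_i\in\T_M^0$ be the simple top of $\sigma_M^{\ge0}M_i$, let $\pi_i\colon M_i\to S_i$ be the projection, and put $S=\bigoplus_iS_i$. Then $\Hom(M_i,S_i)=\End(S_i)\pi_i$, and all other groups $\Hom(M_i,\Sigma^pS_j)$ vanish.

The annihilator $\fa\subseteq R$ of $\End(S)$ is a finite intersection of maximal ideals. Let $\wh R$ be the $\fa$-adic completion of $R$. Every object of $\Dfl$ is an iterated extension of shifts of the $S_i$, so its identity is killed by a power of $\fa$. Hence the abelian category $\A$ of covariant $R$-linear functors from $\Dfl$ to $R$-modules is $\wh R$-linear. A functor is \emph{locally finite} if its values have finite length. For every $X\in\T$, the functor $F_X:=\Hom(X,-)|_{\Dfl}$ is homological and locally finite.

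\begin{dfn}
Let $\wh\C$ be the opposite of the category of homological functors $F\in\A$ such that $\bigoplus_pF(\Sigma^pS)$ has finite length. For $U\in\wh\C$, we denote the functor by $F_U$ and this length by $\ell(U)$. We define $\Sigma U$ by $F_{\Sigma U}=F_U\Sigma^{-1}$. A sequence $U\to V\to W\to\Sigma U$ is an \emph{exact triangle} if the doubly infinite sequence
\[
\cdots\to F_{\Sigma U}\to F_W\to F_V\to F_U\to F_{\Sigma^{-1}W}\to\cdots
\]
is exact. For $X\in\C$, we write $\wh X$ for the object given by $F_X$.
\end{dfn}

This definition is modelled on the representability theorems of Rouquier \cite{Ro08} and Neeman \cite{Ne18}. Each $F_U$ is locally finite, and $\ell(U)=0$ only for $U=0$. Triangles of $\C$ give exact triangles of $\wh\C$. We do not claim that $\wh\C$ is triangulated; the following properties will suffice.

\begin{prop}\label{prop:compl}
\leavevmode
\begin{itemize}
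\item[(1)] For $U\in\wh\C$, the functors $\Hom(U,-)$ and $\Hom(-,U)$ send exact triangles to long exact sequences.
\item[(2)] One can complete each morphism $f\colon U\to V$ to an exact triangle $U\to V\to C(f)\to\Sigma U$, in such a way that each commutative square from $f$ to $f'$ extends to a morphism of these triangles.
\item[(3)] For $X,Y\in\C$, the natural map $\Hom(X,Y)\otimes_R\wh R\to\Hom(\wh X,\wh Y)$ is bijective.
\item[(4)] Every $U\ne0$ lies in an exact triangle $\Sigma^p\wh M_i\to U\to U'\to\Sigma^{p+1}\wh M_i$ with $\ell(U')<\ell(U)$.
\end{itemize}
In particular, all morphism modules of $\wh\C$ are finitely generated over $\wh R$.
\end{prop}
\begin{proof}
(1) A homological or cohomological functor on an essentially small triangulated category is a filtered colimit of representable functors, hence flat \cite[Lemma 2.7]{Kr00}. If $G\in\A$ is locally finite, then $G=G^{\vee\vee}$, and so
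\[
\Ext_\A^i(K,G)\simeq\Tor_i^{\Dfl}(G^\vee,K)^\vee\qquad(K\in\A).
\]
This has three consequences. The functor $\Ext^i_\A(-,G)$ sends filtered colimits to limits. If $G$ is homological, then it is injective. If $K$ is homological, then $\Hom_\A(K,-)$ is exact on locally finite functors. The last two give (1).

(2) The construction uses extension classes, in the spirit of \cite{He68}. Let $u\colon F_V\to F_U$ be the natural transformation given by $f$, with kernel $K$ and cokernel $Q$. Being a morphism of ind-objects, $u$ is a filtered colimit of morphisms $u_\alpha=\Hom(f_\alpha,-)$ with $f_\alpha$ in $\Dfl$ \cite[Section 6.1]{KS06}. Let $K_\alpha$ and $Q_\alpha$ be the kernel and cokernel of $u_\alpha$. A cone $Z_\alpha$ of $f_\alpha$ gives an extension
\[
e_\alpha\colon\quad 0\to Q_\alpha\Sigma^{-1}\to F_{Z_\alpha}\to K_\alpha\to0 .
\]
By the axiom (TR3), the images of the $e_\alpha$ in $\Ext^1(K_\alpha,Q\Sigma^{-1})$ are compatible. Since $Q$ is locally finite, they come from a unique class
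\[
e_u\colon\quad 0\to Q\Sigma^{-1}\to F\to K\to0 .
\]
Regard a triangle $\Delta$ of $\Dfl$ as a doubly infinite complex. The connecting map of $e_u$, from the homology of $K(\Delta)$ to that of $Q(\Sigma^{-1}\Delta)$, is the colimit of the connecting maps of the $e_\alpha$. These are bijective because $F_{Z_\alpha}(\Delta)$ is exact. So $F(\Delta)$ is exact, and $F$ defines the required object $C(f)$.

Given a commutative square $u\to u'$, each composite $u_\alpha\to u'$ factors through some $u'_\beta$. By (TR3), the pushout of $e_u$ and the pullback of $e_{u'}$ in $\Ext^1(K,Q'\Sigma^{-1})$ agree on every $K_\alpha$. Hence they agree, and we obtain a morphism of extensions.

(3) We show that $\Hom(X,Y)\otimes_R\wh R\to\Hom_\A(F_Y,F_X)$ is bijective for all $X\in\C$ and $Y\in\T$. By the proof of (1), both sides send triangles in either variable to long exact sequences. So we may assume $X=M$. If $Y\in\T_M^{\le-1}$, both sides vanish, because any $Y\to Z$ factors through $\sigma_M^{\le-1}Z$, on which $F_M$ is zero. By truncation we are reduced to $Y=\Sigma^sW$ with $W\in\T_M^0\simeq\fmod\End(M)$.

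We claim that every $g\colon W\to Z$ with $Z\in\Dfl$ vanishes on some $\fa^kW$. Let $\fa^c$ kill $1_Z$, and let $x\in\fa$. Since $W$ is noetherian, $x^c\colon x^bW\to x^{b+c}W$ is an isomorphism for $b\gg0$. Hence $g$ vanishes on $x^{b+c}W$ and factors through $W/x^{b+c}W$. Repeating this for a finite set of generators of $\fa$ proves the claim.

Applying the claim to each $\fa^lW$ gives $\colim_kF_{\fa^kW}=0$, and so $F_W=\colim_kF_{W/\fa^kW}$. As $W/\fa^kW\in\Dfl$, Yoneda's lemma yields
\[
\Hom_\A(F_{\Sigma^sW},F_M)=\lim_k\Hom(M,\Sigma^s(W/\fa^kW))=\Hom(M,\Sigma^sW)\otimes_R\wh R .
\]

(4) Let $p$ be minimal with $F_U(\Sigma^pS)\ne0$, and choose $0\ne\xi\in F_U(\Sigma^pS_i)$. Then $F_U$ vanishes on $(\Dfl)_M^{\ge1-p}$. Let $g\colon\Sigma^pS_i\to Z$ be a morphism of $\Dfl$ with $g\circ\Sigma^p\pi_i\ne0$. Then $H_M^{-p}(g)$ is a monomorphism, so the cocone of $\Sigma^pS_i\to\sigma_M^{\ge-p}Z$ lies in $(\Dfl)_M^{\ge1-p}$. Hence $F_U(g)\xi\ne0$.

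Therefore $\xi\mapsto\Sigma^p\pi_i$ defines a morphism from the subfunctor generated by $\xi$ to $F_{\Sigma^pM_i}$. By injectivity it extends to $F_U\to F_{\Sigma^pM_i}$. This extension is surjective at every $\Sigma^qS$. So the object $U'$ provided by (2) has $\ell(U')=\ell(U)-\ell(\wh M_i)$.

The last assertion follows from (1), (3) and (4) by induction on $\ell$ in each variable.
\end{proof}

\subsection{Algebraization of presilting objects}\label{subsec:alg}

This subsection is devoted to the key step.

\begin{prop}\label{prop:alg}
Let $V\in\wh\C$ satisfy $\Hom(V,\Sigma^{>0}V)=0$. Then $V$ is a direct summand of $\wh X$ for some $X\in\C$.
\end{prop}

We argue one prime at a time. Fix $V$ and a prime $\fq$ of $\wh R$. Let $\fp\subseteq R$ be its preimage, and put $R':=\wh R_\fq$, a noetherian local ring that is flat over $R$. \emph{In this subsection, all morphism modules of $\wh\C$ are localized at $\fq$ unless stated otherwise.} Each morphism is then a unit multiple of an original one, so it still lies in a triangle satisfying Proposition \ref{prop:compl}(1).

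Let $O$ be the localization of $R'\otimes_RR'$ at the preimage of the maximal ideal of $R'$ under multiplication. This is a local ring, possibly non-noetherian, with a surjection $O\to R'$. It is flat over $R'$ through either factor. We call an $O$-module $W$ \emph{acyclic} if $\Tor^O_{>0}(W,R')=0$.

For $U,Y\in\wh\C$, consider the tensor product over $\C$ of the functors $X\mapsto\Hom(U,\wh X)$ and $X\mapsto\Hom(\wh X,Y)$, that is,
\[
\Bigl(\bigoplus_{X\in\C}\Hom(U,\wh X)\otimes_R\Hom(\wh X,Y)\Bigr)\Big/\bigl\langle\, \wh hf\otimes g-f\otimes g\wh h\ \big|\ h\text{ in }\C\,\bigr\rangle .
\]
It is an $R'\otimes_RR'$-module, and we let $B(U,Y)$ be its localization to $O$. The two functors are homological and cohomological respectively, hence flat. So $B$ sends exact triangles in either variable to long exact sequences. By Proposition \ref{prop:compl}(3) and Yoneda's lemma, for $X\in\C$ we have
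\begin{equation}\label{eq:B}\tag{$*$}
B(U,\wh X)=\Hom(U,\wh X)\otimes_{R'}O,\qquad B(\wh X,Y)=O\otimes_{R'}\Hom(\wh X,Y),
\end{equation}
where $R'$ acts on $O$ through the first and the second factor, respectively.

We abbreviate $B(Y):=B(V,Y)$. Composition defines a natural map
\[
\varepsilon_Y\colon B(Y)\otimes_OR'\longrightarrow\Hom(V,Y),
\]
whose image consists of the morphisms that factor through some $\wh X$. By \eqref{eq:B}, the module $B(\wh X)$ is pseudo-coherent and acyclic, and $\varepsilon_{\wh X}$ is bijective. By \eqref{eq:B} and Proposition \ref{prop:compl}(4), for each $Y$ we have $B(\Sigma^tY)=0$ for $t\gg0$.

We call $Y$ \emph{torsion} if every $\Hom(\Sigma^p\wh M,Y)$ has finite length over $R'$. The next three lemmas settle the factorization problem for torsion targets.

\begin{lem}\label{lem:coherent}
If $Y$ is torsion, then $B(U,Y)$ is pseudo-coherent for every $U\in\wh\C$.
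\end{lem}
\begin{proof}
The ring $\bar O:=O/(1\otimes\fq)O$ is a localization of $(R'/\fp R')\otimes_{\kappa(\fp)}\kappa(\fq)$. Writing $\kappa(\fq)$ as the union of its finitely generated subextensions shows that $\bar O$ is a coherent ring. It is pseudo-coherent as an $O$-module, since $O$ is flat over the second factor. Hence finitely presented $\bar O$-modules are both coherent and pseudo-coherent over $O$.

Let $\mathcal W$ be the class of coherent $O$-modules killed by a power of $1\otimes\fq$. It is closed under kernels, cokernels and extensions. The $(1\otimes\fq)$-adic filtration shows that its members are pseudo-coherent. By \eqref{eq:B}, the module $B(\Sigma^p\wh M_i,Y)$ has a finite filtration with quotients $\bar O$, so it lies in $\mathcal W$. Induction on $\ell(U)$, using Proposition \ref{prop:compl}(4), gives $B(U,Y)\in\mathcal W$.
\end{proof}

\begin{lem}\label{lem:edge}
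Let $Y\in\wh\C$ be such that $B(\Sigma^tY)$ is pseudo-coherent for $t\ge0$ and acyclic for $t>0$. Then $\varepsilon_Y$ is surjective. If $B(\Sigma^{-1}Y)$ is also finitely generated, then $\varepsilon_Y$ is bijective.
\end{lem}
\begin{proof}
The module $\bigoplus_{t\ge0}B(\Sigma^tY)$ is generated by finitely many tensors $f\otimes g$. So there is a morphism $\wh X\to Y$ with $X\in\C$ such that $B(\Sigma^t\wh X)\to B(\Sigma^tY)$ is surjective for all $t\ge0$. We are free to add further direct summands to $X$. Take a triangle $\wh X\to Y\xrightarrow{\xi}Y'\to\Sigma\wh X$. For $t\ge0$ we obtain exact sequences
\begin{equation}\label{eq:ses}\tag{$**$}
0\to B(\Sigma^tY')\to B(\Sigma^{t+1}\wh X)\to B(\Sigma^{t+1}Y)\to0 .
\end{equation}
Hence $Y'$ satisfies the hypothesis of the first assertion too.

We prove by induction on $k$, for all such $Y$ at once, that $f\colon V\to Y$ lies in the image of $\varepsilon_Y$ whenever it factors through an object $U$ with $\ell(U)\le k$. The case $k=\ell(V)$ is the first assertion, and the case $U=0$ is trivial. For $U\ne0$, take $\Sigma^p\wh M_i\to U\to U'$ as in Proposition \ref{prop:compl}(4). Enlarge $X$ so that $\Sigma^p\wh M_i\to U\to Y$ factors through $\wh X\to Y$. Then $\xi f$ factors through $U'$, and by induction $\xi f=\varepsilon_{Y'}(b)$ for some $b$. Since $B(\Sigma Y)$ is acyclic, the map
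\[
B(Y')\otimes_OR'\longrightarrow B(\Sigma\wh X)\otimes_OR'=\Hom(V,\Sigma\wh X)
\]
is injective. It sends $b$ to the composite $V\to Y\to Y'\to\Sigma\wh X$, which is zero. So $b=0$ and $\xi f=0$. Thus $f$ factors through $\wh X$.

For the second assertion, choose $\wh X\to Y$ so that the surjectivity holds for all $t\ge-1$. Then \eqref{eq:ses} is exact for $t\ge-1$, so $\varepsilon_{\Sigma^{-1}Y'}$ is surjective by the first assertion. An element of $\Ker\varepsilon_Y$ lifts to $B(\wh X)\otimes_OR'=\Hom(V,\wh X)$. The lift comes from $\Hom(V,\Sigma^{-1}Y')$, and hence from $B(\Sigma^{-1}Y')\otimes_OR'$. So the element is zero.
\end{proof}

\begin{lem}\label{lem:torsion}
If $Y$ is torsion and $\Hom(V,\Sigma^{>0}Y)=0$, then $\varepsilon_Y$ is surjective.
\end{lem}
\begin{proof}
All $B(\Sigma^tY)$ are pseudo-coherent by Lemma \ref{lem:coherent}. Suppose that $B(\Sigma^tY)\ne0$ for some $t>0$, and take $t$ maximal. Lemma \ref{lem:edge}, applied to $\Sigma^tY$, gives $B(\Sigma^tY)\otimes_OR'\simeq\Hom(V,\Sigma^tY)=0$. This contradicts Nakayama's lemma over $O$. So $B(\Sigma^{>0}Y)=0$, and Lemma \ref{lem:edge} applies to $Y$.
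\end{proof}

It remains to pass from torsion objects to $V$. As in Elkik's algebraization theorems \cite{El73}, we use that the problem is already solved away from the closed point.

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Before localizing, let $\bar E$ be the quotient of $\End(V)$ by the ideal of morphisms that factor through some $\wh X$. It is a finitely generated $\wh R$-module, and we must show that it is zero. Suppose not, and take for $\fq$ a minimal prime of its support. Choose generators $x_1,\dots,x_d$ of $\fq$ such that $x_1,\dots,x_r$ are the images of generators of $\fp$. They act on $B(Y)$ through $Y$, that is, through the second factor.

\emph{Step 1: the sequence $x_1,\dots,x_d$ is proregular on each $B(\Sigma^tV)$.} Since $\bar E_\fq$ has finite length over $R'$, there is $a$ such that, after localization, each $x_j^a1_V$ factors through some $\wh X$. By Lemma \ref{lem:proreg} and \eqref{eq:B}, it suffices to treat the modules $W\otimes_RR'$, where $W$ is a finitely generated $R'$-module.

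For $j\le r$, the elements $x_1,\dots,x_j$ come from $R$ and may be taken to act on $W$. The condition at $j$ then holds because $W$ is noetherian over $R'$, and $R'$ is flat over $R$. For $j>r$, fix $n$ and put $\bar W:=W/(x_1^n,\dots,x_r^n)W$. The condition at $(j,n)$ follows once $x_{r+1},\dots,x_d$ is proregular on $\bar W\otimes_RR'$. Now $\bar W$ has a finite filtration whose quotients are $\kappa(\fp)$-vector spaces. So $\bar W\otimes_RR'$ has a finite filtration whose quotients are direct sums of copies of $R'/\fp R'$, and Lemma \ref{lem:proreg}(1) applies.

\emph{Step 2: Koszul towers.} Put $V_n^0:=V$, with identity transition maps, and define
\[
V_n^j:=C(x_j^n\colon V_n^{j-1}\to V_n^{j-1}).
\]
Given the transition map $\tau\colon V_{n+1}^{j-1}\to V_n^{j-1}$, Proposition \ref{prop:compl}(2) applied to the square $(x_j\tau,\tau)$ gives a transition map $V_{n+1}^j\to V_n^j$. We obtain compatible morphisms $V\to V_n^j$. Let $\Phi$ be either $B(-)$ or $\Hom(V,-)$. There are exact sequences of towers
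\[
0\to\Phi(\Sigma^tV_\bullet^{j-1})/x_j\to\Phi(\Sigma^tV_\bullet^j)\to\Phi(\Sigma^{t+1}V_\bullet^{j-1})[x_j]\to0 .
\]
In both cases $x_1,\dots,x_d$ is proregular on all $\Phi(\Sigma^tV)$, by Step 1 and Lemma \ref{lem:proreg}(1). By induction on $j$, for all $t$ the right-hand tower is pro-zero and $\Phi(\Sigma^tV)^{(j)}\to\Phi(\Sigma^tV_\bullet^j)$ is a pro-isomorphism.

\emph{Step 3: conclusion.} The long exact sequences show that each $V_n^d$ is torsion and satisfies $\Hom(V,\Sigma^{>0}V_n^d)=0$. Consider the commutative square of towers
\[
\begin{array}{ccc}
B(V)^{(d)}&\longrightarrow&B(V_\bullet^d)\\
\downarrow&&\downarrow\\
\Hom(V,V)^{(d)}&\longrightarrow&\Hom(V,V_\bullet^d).
\end{array}
\]
The horizontal maps are pro-isomorphisms, and the right map is surjective by Lemma \ref{lem:torsion}. So the cokernel $(\bar E_\fq)^{(d)}$ of the left map is pro-zero. Its transition maps are surjective, so its first term $\bar E_\fq/\fq\bar E_\fq$ vanishes. Hence $\bar E_\fq=0$, a contradiction.
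\end{proof}

\subsection{ST-correspondence and its sharpness}\label{subsec:ST}

Together with Proposition \ref{prop:known}(3), the following gives Theorem \ref{main:2}.

\begin{thm}\label{thm:KS}
Let $(\C,\D)$ be a noetherian ST-pair such that $\C$ is Krull--Schmidt. Then
\[
\phi\colon N\longmapsto\bigl((\Dfl)_N^{\le0},(\Dfl)_N^{\ge0}\bigr)
\]
is a bijection from $\silt(\C)$ to the set of algebraic $t$-structures on $\Dfl$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:tstr} and Corollary \ref{cor:inj}, only surjectivity remains. Fix an algebraic $t$-structure on $\Dfl$, with heart $\HH$, truncations $\tau^{\le n}$ and cohomology functors $H^n$. Since $K_0(\Dfl)$ has finite rank, $\HH$ has finitely many simple objects $L_j$.

Let $I$ be the injective hull of $\bigoplus_jL_j$ in the Grothendieck category $\operatorname{Ind}\HH$. Then $\Hom(L_j,I)=\End(L_j)$. So $\Hom(-,I)^\vee$ is an exact functor on $\HH$ that has finite-length values and kills no nonzero object. Hence
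\[
F_V(Z):=\Hom(H^0(Z),I)^\vee
\]
defines an object $V\in\wh\C$. Let $t>0$ and $Z\in\Dfl$. The map $F_{\Sigma^tV}(\tau^{\le-t}Z)\to F_{\Sigma^tV}(Z)$ is bijective, whereas $F_V(\tau^{\le-t}Z)=0$. So every natural transformation $F_{\Sigma^tV}\to F_V$ vanishes, that is, $\Hom(V,\Sigma^{>0}V)=0$.

By Proposition \ref{prop:alg}, $V$ is a direct summand of some $\wh X$. Write $X=\bigoplus_kX_k$ with each $E_k:=\End(X_k)$ local. The ring $\End(\wh X_k)=E_k\otimes_R\wh R$ is $\fa$-adically complete, and its quotient $E_k/\fa E_k$ is local or zero. So it is itself local or zero. By the Krull--Schmidt theorem in $\A$, we have $V\simeq\wh N$, where $N$ is the direct sum of some of the $X_k$. Since $F_N\simeq F_V$, the given $t$-structure equals $((\Dfl)_N^{\le0},(\Dfl)_N^{\ge0})$.

For $t>0$, the module $W:=\Hom(N,\Sigma^tN)$ satisfies $W\otimes_R\wh R=0$, so $W=\fa W$. As $N\in\thick M$, every maximal ideal in the support of $W$ lies in the support of $\End(M)$. Such an ideal is the annihilator of a simple $\End(M)$-module, so it contains $\fa$. Hence $W=0$ by Nakayama's lemma, and $N$ is presilting. Finally, choose $a$ with $L_j\in\T_M^{\le a}$ for all $j$. Then $(\Dfl)_N^{\le0}\subseteq\T_M^{\le a}$, and $N$ is silting by Lemma \ref{lem:nakayama} with $N'=\Sigma^{-a}M$.
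\end{proof}

The map $\phi$ is defined and injective for every noetherian ST-pair. We now determine the rings over which it is always surjective.

\begin{thm}\label{thm:hensel}
The following conditions on a commutative noetherian ring $R$ are equivalent.
\begin{itemize}
\item[(1)] $R$ is a finite product of henselian local rings.
\item[(2)] $\phi$ is bijective for every noetherian ST-pair over $R$.
\item[(3)] $\phi$ is bijective for $(\Kb(\proj\Lambda),\Db(\fmod\Lambda))$, for every module-finite $R$-algebra $\Lambda$.
\end{itemize}
\end{thm}
\begin{proof}
Under (1), every module-finite $R$-algebra is semiperfect \cite{Az51}. So $\C$ is Krull--Schmidt, and Theorem \ref{thm:KS} gives (2). Clearly (2) implies (3).

Before proving that (3) implies (1), we note a fact about a perfect complex $K$ over a commutative noetherian ring $\Lambda$ with connected spectrum:
\begin{itemize}
\item[($\dagger$)] If for each maximal ideal $\fm$ the cohomology of $K\otimes^{\mathbf L}_\Lambda\kappa(\fm)$ is nonzero in exactly one degree, then this degree is independent of $\fm$.
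\end{itemize}
Indeed, $K$ is a shift of a nonzero free module on a neighbourhood of each $\fm$, and these neighbourhoods cover the spectrum.

Assume (3), and let $\Lambda\ne0$ be a commutative module-finite $R$-algebra with connected spectrum. For arbitrary integers $n_\fm$, indexed by the maximal ideals of $\Lambda$, the objects $\Sigma^{n_\fm}\kappa(\fm)$ form a simple-minded collection of $\Dfl$. If $N$ is the corresponding silting object, then $N\otimes_\Lambda^{\mathbf L}\kappa(\fm)$ is nonzero exactly in degree $-n_\fm$. By ($\dagger$), all $n_\fm$ are equal. As they were arbitrary, $\Lambda$ is local. Thus every commutative module-finite $R$-algebra, including $R$, is a finite product of local rings. This implies (1) by \cite[Tag 04GG]{St}.
\end{proof}

For dg algebras, we obtain a classification of simple-minded collections over an arbitrary noetherian base. We also extend the reduction theorem \cite[Theorem 2]{F26}, which gives statement (2) below when $R$ is complete.

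\begin{cor}
Let $A$ be a non-positive dg $R$-algebra with each $H^p(A)$ finitely generated over $R$.
\begin{itemize}
\item[(1)] There is a bijection $\SMC(\Dfl(A))\simeq\prod_\fm\silt(\per(A\otimes_RR_\fm^h))$, where $\fm$ runs over the maximal ideals of $R$, and $R_\fm^h$ is the henselization of $R_\fm$.
\item[(2)] Let $R$ be local with residue field $k$. If $\per A$ is Krull--Schmidt, for instance if $R$ is henselian, then $-\otimes_R^{\mathbf L}k$ induces a bijection $\silt(\per A)\to\silt(\per(A\otimes_R^{\mathbf L}k))$.
\end{itemize}
\end{cor}
\begin{proof}
By the Chinese remainder theorem, $\Dfl(A)$ is the direct sum of its subcategories of objects supported at a single $\fm$. Let $R_1$ be the henselization or the completion of $R_\fm$. It is flat over $R$, and $R/\fm^n\simeq R_1/\fm^nR_1$ for all $n$. So the unit and counit of extension and restriction of scalars are quasi-isomorphisms on finite-length objects supported at $\fm$. This identifies the summand at $\fm$ with $\Dfl(A\otimes_RR_1)$, and (1) follows from Theorem \ref{thm:hensel}.

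In (2), this identification commutes with $\phi$ by adjunction. Hence $\silt(\per A)\to\silt(\per(A\otimes_R\wh R))$ is bijective by Theorem \ref{thm:KS}. Now apply the complete case.
\end{proof}

We end with two examples concerning the hypotheses of Theorem \ref{thm:KS}. The first shows that it is not enough for $\add M$ to be Krull--Schmidt. It is a twisted form of an algebra and a spherical module found by Dugas \cite{Du19}.

\begin{eg}\label{eg:semiperfect}
Let $R=\ZZ_{(5)}$, and let $Q$ be the quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows4$, with each pair of arrows named $a,b$. Put
\[
\Lambda:=RQ/(a^2-b^2,\ ab+ba).
\]
This ring is semiperfect, since $e_j\Lambda e_j=R$ for each vertex $j$. We show that $\phi$ is not surjective for $\Lambda$.

The domain $R_1=R[i]$, where $i^2=-1$, has two maximal ideals $\fm_1,\fm_2$, both with residue field $\mathbb F_5$. With $x=a+ib$ and $y=a-ib$, we have $\Lambda\otimes_RR_1=R_1Q/(x^2,y^2)$. Let $E$ be the representation with $R_1$ at each vertex, on which the three arrows of the path $xyx$ act by $1$ and those of $yxy$ act by $0$. Put $E_j:=E/\fm_jE$.

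Use $\fm_1$ to identify $\bar\Lambda:=\Lambda/5\Lambda$ with $\mathbb F_5Q/(x^2,y^2)$. Then $E_1$ and $E_2$ are the uniserial modules along $xyx$ and $yxy$. There is a projective resolution
\[
0\to P_4\xrightarrow{y}P_3\xrightarrow{y}P_2\xrightarrow{y}P_1\to E_1\to0
\]
over $\bar\Lambda$. From it one reads off that $\RHom_{\bar\Lambda}(E_1,E_1)=\mathbb F_5\oplus\Sigma^{-3}\mathbb F_5$, that $\RHom_{\bar\Lambda}(E_1,E_2)=0$, and that the Serre functor sends $E_1$ to $\Sigma^3E_1$. So $E_1$ is $3$-spherical. Its twist functor is an autoequivalence \cite{ST01}, which sends $E_1$ to $\Sigma^{-2}E_1$ and fixes $E_2$.

Let $\wh E$ be the $\fm_1$-adic completion of $E$. It is a perfect module over $\wh\Lambda=\Lambda\otimes_R\ZZ_5$. The cone of
\[
\RHom_{\wh\Lambda}(\wh E,\wh\Lambda)\otimes^{\mathbf L}_{\ZZ_5}\wh E\to\wh\Lambda
\]
is a complex of bimodules whose reduction modulo $5$ gives the above twist. By Nakayama's lemma it is a two-sided tilting complex. It therefore acts on $\Dfl(\wh\Lambda)\simeq\Dfl(\Lambda)$. The image of the standard $t$-structure is an algebraic $t$-structure whose heart contains $\Sigma^{-2}E_1$ and $E_2$.

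Suppose that this $t$-structure is $\phi(N)$. Then $\RHom_\Lambda(N,E)$ is a perfect $R_1$-complex. Its fibre at $\fm_1$ is nonzero exactly in degree $-2$, and its fibre at $\fm_2$ is nonzero exactly in degree $0$. This contradicts ($\dagger$).
\end{eg}

The second example shows that the Krull--Schmidt property does not suffice without (ST1).

\begin{eg}\label{eg:infinite}
Let $K/k$ be a field extension of infinite degree, and let $\Lambda=\left(\begin{smallmatrix}k&K\\0&K\end{smallmatrix}\right)$. This ring is right artinian and hereditary. So $\C=\D=\T=\Db(\fmod\Lambda)$ is Krull--Schmidt, the object $M=\Lambda$ satisfies (ST2) and (ST3), and each $\Hom(M,X)$ has finite length over $\End(M)$.

With $P_j=e_j\Lambda$, the set $\{P_1,\Sigma P_2\}$ is a simple-minded collection of $\D$. In its heart, $\Ext^1(\Sigma P_2,P_1)=\Hom(P_2,P_1)=K$ has infinite dimension over $\End(P_1)=k$. If this heart came from a silting object $N$, the zeroth cohomology of $N$ would be a projective object of the heart mapping onto $\Sigma P_2$. The kernel $\Omega$ would have finite length in the heart. Then $\Ext^1(\Sigma P_2,P_1)$, being a quotient of $\Hom(\Omega,P_1)$, would be finite-dimensional over $k$. So no such $N$ exists.
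\end{eg}

\end{document}
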